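\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Complex exponentials and convex bodies]{Unconditional bases of complex exponentials and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unconditional bases of $L^2(\Omega)$ formed by exponentials $e^{2\pi i\lambda\cdot y}$ with arbitrary complex frequencies $\lambda\in\bc^d$. Equivalently, these are the Riesz bases of normalized reproducing kernels in the Paley--Wiener space of $\Omega$. We prove that a convex body with such a basis is a centrally symmetric polytope. In particular there is no such basis for the disk, for the triangle, or for a ball or a simplex in any dimension $d\geq2$. For real frequencies this was proved recently by Wan, Ortega-Cerd\`a, and Chen and Zheng; here no condition is placed on the imaginary parts. In the plane the answer is complete: a convex body has an unconditional basis of complex exponentials if and only if it is a centrally symmetric polygon. We also obtain a necessary condition for non-convex polytopes, and compact subsets of the line with no such basis.
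\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

The subject of this paper is the existence problem for unconditional bases of exponentials in $L^2(\Omega)$, $\Omega\subset\br^d$. We take the problem in the form which is classical for an interval, where the frequencies may be arbitrary complex numbers.

\medskip
{\bf Definitions.} A sequence $(f_j)$ in a Hilbert space is a {\it Riesz basis}, with bounds $0<A\leq B$, if it is complete and
\begin{equation}\label{eq1.1}
A\sum|c_j|^2\leq\Big\|\sum c_jf_j\Big\|^2\leq B\sum|c_j|^2
\end{equation}
for all finitely supported $(c_j)$. In this case the map $f\mapsto(\langle f,f_j\rangle)_j$ is onto $l^2$, and $A\|f\|^2\leq\sum|\langle f,f_j\rangle|^2\leq B\|f\|^2$. A sequence is an unconditional basis exactly when it becomes a Riesz basis after normalization \cite[Lecture VI]{Nik86}. A {\it convex body} is a compact convex set with non-empty interior. Lebesgue measure, in any dimension, is written $|\cdot|$.

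\medskip
{\bf Motivation.} For an interval, the unconditional bases of exponentials with frequencies in a strip or a half-plane were described in \cite{Pav79,HNP81}. Minkin \cite{Min92} removed all restrictions on the imaginary parts. These need not be bounded, see \cite{HNP81}.

In several variables the first question is existence. For orthogonal bases it goes back to Fuglede \cite{Fug74}, and a convex body has one if and only if it tiles by translations \cite{LM22}. Riesz bases with real frequencies exist for all centrally symmetric convex polygons, and for all zonotopes \cite{LR00,DL22}. The first set with no Riesz basis of real frequencies was found by Kozma, Nitzan and Olevskii \cite{KNO23}. Wan \cite{Wan26} and Ortega-Cerd\`a \cite{OC26} then showed that the ball and the triangle have none. The strongest result for convex bodies is due to Chen and Zheng \cite{CZ26}: a Riesz basis with real frequencies can exist only for a centrally symmetric polytope with centrally symmetric facets.

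These theorems leave open whether the disk or the triangle has an unconditional basis of complex exponentials. This is the natural question for the Paley--Wiener space $PW_\Omega$ of the entire functions $\int_\Omega f(y)e^{2\pi iz\cdot y}\,dy$, $f\in L^2(\Omega)$, since it asks whether this space has any Riesz basis of normalized reproducing kernels. For the analogous question in Bergman spaces of convex domains, see \cite{IY07}.

There is a reason why complex frequencies might help. The obstruction in the real case is located at the boundary of $\Omega$. An exponential whose frequency has a large imaginary part is concentrated near the boundary, and so could supply what is missing there. For the same reason the known proofs do not apply directly. The argument of \cite{CZ26} rests on an inequality $\|P-Q\|<1$ between two projections in $L^2$ of a torus containing $\Omega$, and normalized complex exponentials are not uniformly bounded in $L^2$ of any neighborhood of $\Omega$.

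\begin{definition}\label{def1.1}
Let $\Omega\subset\br^d$ be compact, $|\Omega|>0$. For $\xi,\tau\in\br^d$ put
$$N(\tau)=\Big(\int_\Omega e^{2\tau\cdot y}\,dy\Big)^{1/2},\qquad e_{\xi,\tau}(y)=\frac{1}{N(\tau)}\,e^{(\tau+2\pi i\xi)\cdot y}.$$
This is the normalized exponential with frequency $\lambda=\xi+\frac{\tau}{2\pi i}$. We say that $\Omega$ has a {\it complex exponential basis} if some sequence $(e_{\xi_j,\tau_j})$ is a Riesz basis for $L^2(\Omega)$. The basis is {\it real} if all $\tau_j$ are zero. Both properties are preserved by invertible affine maps.
\end{definition}

{\bf Main results and the structure of the paper.} Our main result is Theorem \ref{th4.4}: {\it a convex body with a complex exponential basis is a centrally symmetric polytope.} Balls and simplices in dimension $d\geq 2$ are therefore excluded (Corollary \ref{cor4.5}).

In section 2 we replace a single basis by a stationary family of bases. In section 3 this family is turned into a sampling theorem for stationary functions with spectrum in $\Omega-x$, valid for almost every small $x$ (Theorem \ref{th3.4}). The samples carry the unbounded weight $e^{\tau\cdot x}$, so their mass might escape to $|\tau|=\infty$ as $x$ tends to a boundary point. The central step is Theorem \ref{th3.5}, which shows that no mass escapes when $x$ moves along a ray.

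Section 4 contains the geometric consequences. We show that a convex body with a basis is a polytope (Theorem \ref{th4.2}), and that opposite facets must balance, also for non-convex polytopes (Theorem \ref{th4.3}). In section 5 we obtain the classification of planar convex bodies (Theorem \ref{th5.1}) and examples on the line (Theorem \ref{th5.3}). One part of the real theory is not recovered: we do not prove that the facets are symmetric, see Remark \ref{rem4.6}.

Several devices come from the real case. Weak limits of frequency sets go back to Beurling. From \cite{CZ26} we take the passage to integer frequencies with an invariant measure, the decomposition over $x$, the comparison of two iterated limits in Theorem \ref{th4.2}, and the boundary operator and eigenvalue group in Theorem \ref{th4.3}. What is new is the treatment of the imaginary parts: the weighted sampling theorem, which replaces the inequality between projections, and the limit theorem for it.

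\section{General compact subsets $\Omega$ of $\br^d$}

Throughout this section and the next, $\Omega$ is a compact set of positive measure with a complex exponential basis. We first move the real parts of the frequencies to a lattice. Then we show that all limits of shifts of the basis are again bases.

\begin{lemma}\label{lem2.1}
For all large $L$, the set $L^{-1}\Omega$ has a complex exponential basis $(e_{\xi_j,\tau_j})$ with all $\xi_j\in\bz^d$.
\end{lemma}

\begin{proof}
Let $(e_{\xi_j,\tau_j})$ be a basis for $\Omega$, with bounds $A,B$, and let $\rho=\max_{y\in\Omega}|y|_\infty$. Choose $\xi_j'=\xi_j+\eta_j\in L^{-1}\bz^d$ with $|\eta_j|_\infty\leq1/L$. Expanding $e^{2\pi i\eta_j\cdot y}$ in a power series gives
$$\Big\|\sum_jc_j(e_{\xi_j',\tau_j}-e_{\xi_j,\tau_j})\Big\|\leq\sum_{\alpha\neq0}\frac{(2\pi\rho)^{|\alpha|}}{\alpha!}\Big\|\sum_jc_j\eta_j^\alpha e_{\xi_j,\tau_j}\Big\|\leq(e^{2\pi d\rho/L}-1)\sqrt B\,\|c\|.$$
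For large $L$ the constant is less than $\sqrt A$, so $(e_{\xi_j',\tau_j})$ is a Riesz basis. Now substitute $Ly$ for $y$.
\end{proof}

The conclusions we are after are invariant under dilations. So we assume from now on that
\begin{equation}\label{eq2.1}
\Omega\subset(-\tfrac18,\tfrac18)^d,\qquad \xi_j\in\bz^d\mbox{ for all }j,
\end{equation}
and we denote by $A,B$ the bounds of the basis $(e_{\xi_j,\tau_j})$.

For $n\in\bz^d$ let $\omega_n^0=\{\tau_j:\xi_j=n\}$. The partial derivatives of the map $\tau\mapsto e_{n,\tau}\in L^2(\Omega)$ have norm at most $1$, and distinct elements of the basis are at distance at least $\sqrt{2A}$. Hence there is $\delta_0>0$ such that every $\omega_n^0$ is $\delta_0$-separated.

\begin{definition}\label{def2.2}
Let $\mathcal S$ be the space of $\delta_0$-separated subsets of $\br^d$, with the topology of vague convergence of the counting measures. It is compact and metrizable. The group $\bz^d$ acts on $\mathcal S^{\bz^d}$ by $(\sigma_a\omega)_n=\omega_{n+a}$. Let $X$ be the closure of the orbit of $\omega^0$. We fix an ergodic invariant probability measure $\mu$ on $X$.

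For $f\in L^2(\Omega)$ we write $\hat f(n,\tau)=\int_\Omega f(y)e_{n,\tau}(y)\,dy$.
\end{definition}

\begin{proposition}\label{pr2.3}
For every $\omega\in X$, the family $\{e_{n,\tau}:n\in\bz^d,\ \tau\in\omega_n\}$ is a Riesz basis for $L^2(\Omega)$ with bounds $A,B$.
\end{proposition}

\begin{proof}
This is clear on the orbit of $\omega^0$, since a shift multiplies the basis by a character. The inequalities \eqref{eq1.1} involve finite sums, so they pass to the closure. It remains to prove that, for $\omega\in X$,
\begin{equation}\label{eq2.2}
\sum_n\sum_{\tau\in\omega_n}|\hat f(n,\tau)|^2\geq A\|f\|^2 .
\end{equation}
By the upper bound in \eqref{eq1.1}, the left side is continuous in $f$. So a dense set of functions $f$ is enough.

Let $H$ be the closed convex hull of the support of the measure $1_\Omega\,dy$, and let $p$ be its support function. Since $|\partial H|=0$, we may assume that, for some $\epsilon>0$, the function $f$ is supported in $H$ at distance at least $2\epsilon$ from $\partial H$. The function
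$$v\mapsto|\{y\in\Omega:v\cdot y>p(v)-\epsilon\}|$$
is positive and lower semicontinuous on the unit sphere, so it is bounded below by some $c>0$. Thus $N(q)^2\geq c\,e^{2p(q)-2\epsilon|q|}$. On the support of $f$ we have $q\cdot y\leq p(q)-2\epsilon|q|$. Therefore
\begin{equation}\label{eq2.3}
\|fe_{0,q}\|\leq c^{-1/2}e^{-\epsilon|q|}\|f\|,\quad(q\in\br^d).
\end{equation}

Let $q\in\bz^d$ and $\tau\in q+[0,1]^d$. Then $N(\tau)\geq e^{-d}N(q)$, and the power series of $e^{(\tau-q)\cdot y}$ gives
$$|\hat f(n,\tau)|\leq e^d\sum_\alpha\frac1{\alpha!}\Big|\int_\Omega y^\alpha f(y)e_{0,q}(y)e^{2\pi in\cdot y}\,dy\Big|.$$
By Parseval's identity, the $l^2$-norm in $n$ of the right side is at most $e^{2d}\|fe_{0,q}\|$. With \eqref{eq2.3} we get
$$\sum_{q\in\bz^d}\sum_{n\in\bz^d}\ \sup_{\tau\in q+[0,1]^d}|\hat f(n,\tau)|^2<\infty.$$
A set in $\mathcal S$ has a bounded number of points in each unit cube. So the series in \eqref{eq2.2} has tails which are small uniformly in $\omega$, and its sum is continuous in $\omega$. Since \eqref{eq2.2} holds on the orbit of $\omega^0$, it holds on $X$.
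\end{proof}

\section{Sampling of stationary functions}

We now apply the bases of Proposition \ref{pr2.3} to functions on $X$. The advantage is that the spectrum of such a function can be a single point, so that it matters whether a given boundary point is counted as part of $\Omega$. We do this in the first $r$ coordinates, where $1\leq r\leq d$. Only $r=d$ and $r=1$ will be used.

Put $m=d-r$ and $I=[-\frac12,\frac12)$. We identify $\br^r$ with $\br^r\times\{0\}\subset\br^d$. If $m=0$, the variables $u$ and $k$ below are absent.

\begin{definition}\label{def3.1}
Let $\cH=L^2(X\times I^m)$. Let $E$ be the projection valued measure on $I^d$ such that
$$\Big(\int e^{2\pi i(a,k)\cdot\theta}\,dE(\theta)\,h\Big)(\omega,u)=e^{2\pi ik\cdot u}h(\sigma_a\omega,u),\quad(a\in\bz^r,\ k\in\bz^m).$$
It is the product of the spectral measure of the first $r$ shifts on $L^2(X)$ with multiplication by indicator functions on $L^2(I^m)$. We write $\cH(\Delta)=E(\Delta)\cH$ and $Y_i=\int\theta_i\,dE(\theta)$. For $h\in\cH$ put
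$$\tilde h(\omega,k)=\int_{I^m}h(\omega,u)e^{2\pi ik\cdot u}\,du.$$

On $Z=X\times\bz^m\times\br^d$ define the measure $\nu$ by
$$\int\varphi\,d\nu=\int_X\sum_{k\in\bz^m}\ \sum_{\tau\in\omega_{(0,k)}}\varphi(\omega,k,\tau)\,d\mu(\omega).$$
Let $Z_M$ be the part of $Z$ where $|\tau|\leq M$. The {\it samples} of $h\in\cH$ are
\begin{equation}\label{eq3.1}
(Rh)(\omega,k,\tau)=\frac1{N(\tau)}\sum_\alpha\frac{\tau^\alpha}{\alpha!}\,\widetilde{Y^\alpha h}(\omega,k).
\end{equation}
For $x\in\br^r$ we put
\begin{equation}\label{eq3.2}
R_xh=e^{\tau\cdot x}Rh.
\end{equation}
\end{definition}

We have $\|Y^\alpha\|\leq1$, and each $\omega_n$ has a bounded number of points with $|\tau|\leq M$. So \eqref{eq3.1} converges absolutely in $L^2(Z_M,\nu)$, and $R:\cH\to L^2(Z_M,\nu)$ is bounded for every $M$. In general $Rh$ need not lie in $L^2(\nu)$.

The weight in \eqref{eq3.2} appears because a translation multiplies each exponential by a constant. For orthogonal bases this fact gives the unitary group of local translations \cite{Fug74,DJ15}. Here the constants are unbounded.

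\begin{definition}\label{def3.2}
Let $\Delta\subset I^d$ be a Borel set and $x\in\br^r$. The pair $(\Delta,x)$ is {\it admissible} if $R_x$ maps $\cH(\Delta)$ onto $L^2(\nu)$ and
\begin{equation}\label{eq3.3}
A\|h\|^2\leq\|R_xh\|^2_{L^2(\nu)}\leq B\|h\|^2,\quad(h\in\cH(\Delta)).
\end{equation}
We denote by $G$ the set of $x\in(-\frac14,\frac14)^r$ for which $(\Omega-x,x)$ is admissible.
\end{definition}

\begin{lemma}\label{lem3.3}
Let $r=d$, and let $(\Delta,x)$ be admissible with $0\in\Delta$. If $\Delta'\subset\Delta$ and $R_x\cH(\Delta')\supset L^2(\nu)$, then $0\in\Delta'$.
\end{lemma}

\begin{proof}
Since $R_x$ is a bijection from $\cH(\Delta)$ to $L^2(\nu)$, we have $\cH(\Delta')=\cH(\Delta)$. But $E(\{0\})\neq0$, because its range contains the constant functions.
\end{proof}

\begin{theorem}\label{th3.4}
Almost every $x\in(-\frac14,\frac14)^r$ belongs to $G$.
\end{theorem}

\begin{proof}
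Let $\mathcal G$ be the Hilbert space of functions $c$ on $X\times\bz^d\times\br^d$ with squared norm $\int_X\sum_n\sum_{\tau\in\omega_n}|c(\omega,n,\tau)|^2\,d\mu$. Define $\cA:L^2(X\times I^d)\to\mathcal G$ by
$$(\cA f)(\omega,n,\tau)=\int_\Omega f(\omega,y)e_{n,\tau}(y)\,dy.$$
Integrating Proposition \ref{pr2.3} over $X$ gives
\begin{equation}\label{eq3.4}
A\,1_\Omega\leq\cA^*\cA\leq B\,1_\Omega,\qquad\cA\cA^*\geq A.
\end{equation}

Write $y=(y',u)\in I^r\times I^m$. Since $\mu$ is invariant, there are unitary operators
$$J:L^2(I^r;\cH)\to L^2(X\times I^d),\qquad J':L^2(I^r;L^2(\nu))\to\mathcal G$$
such that, for $a,b\in\bz^r$, $h\in\cH$ and $c\in L^2(\nu)$,
\begin{align*}
J(e^{-2\pi ia\cdot x}h)(\omega,y)&=e^{-2\pi ia\cdot y'}h(\sigma_a\omega,u),\\
J'(e^{-2\pi ia\cdot x}c)(\omega,(b,k),\tau)&=\delta_{ab}\,c(\sigma_a\omega,k,\tau).
\end{align*}
For every bounded $\bz^d$-periodic Borel function $\varphi$ we have
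\begin{equation}\label{eq3.5}
\varphi(y)J=J\varphi(x+Y).
\end{equation}
For characters this follows from the definition of $J$, and a spectral measure on the torus is determined by its Fourier coefficients. The definition of $J$ also gives, for $\mathbf h\in L^2(I^r;\cH)$,
\begin{equation}\label{eq3.6}
\int_{I^d}(J\mathbf h)(\omega,y)e^{2\pi i(b,k)\cdot y}\,dy=\int_{I^r}e^{2\pi ib\cdot x}\,\widetilde{\mathbf h(x)}(\sigma_b\omega,k)\,dx.
\end{equation}

Let $\varphi_\alpha$ be the periodic extension of $y^\alpha1_\Omega(y)$, and put
$$(S_xh)(\omega,k,\tau)=\frac1{N(\tau)}\sum_\alpha\frac{\tau^\alpha}{\alpha!}\,\big(\varphi_\alpha(x+Y)h\big)^{\sim}(\omega,k).$$
Like $R$, this operator is bounded from $\cH$ to each $L^2(Z_M,\nu)$, uniformly in $x$. Expand $e^{\tau\cdot y}$ in the definition of $\cA$ and apply \eqref{eq3.5} and \eqref{eq3.6} to each term. We get
$$1_{Z_M}(J')^{-1}\cA J=\int_{I^r}^\oplus1_{Z_M}S_x\,dx,\quad(M=1,2,\dots).$$
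So for almost every $x$ we have $\|1_{Z_M}S_x\|\leq\sqrt B$ for all $M$. Hence $S_x$ is bounded into $L^2(\nu)$, and $(J')^{-1}\cA J=\int^\oplus S_x\,dx$. All the spaces are separable, so \eqref{eq3.4} holds in almost every fiber:
$$A\varphi_0(x+Y)\leq S_x^*S_x\leq B\varphi_0(x+Y),\qquad S_xS_x^*\geq A.$$

Finally let $x\in(-\frac14,\frac14)^r$. By \eqref{eq2.1}, $\varphi_\alpha(x+\theta)=(x+\theta)^\alpha1_{\Omega-x}(\theta)$ for $\theta\in I^d$. Therefore $\varphi_0(x+Y)=E(\Omega-x)$ and $S_x=R_xE(\Omega-x)$. The last inequalities then say that $(\Omega-x,x)$ is admissible.
\end{proof}

The points $x$ of geometric interest lie in a null set, and we have to reach them by limits. Surjectivity survives any limit. For the lower bound in \eqref{eq3.3} we approach along a ray, on which each of the weights $e^{\tau\cdot x}$ is monotone.

\begin{theorem}\label{th3.5}
Let $(\Delta_j,x_j)$ be admissible pairs with $x_j\to x$, and let $\Delta=\limsup\Delta_j$.
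\begin{enumerate}
\item[(i)] We have $R_x\cH(\Delta)\supset L^2(\nu)$.
\item[(ii)] Suppose also that $1_{\Delta_j}\to1_\Delta$ pointwise, and that $x_j=x+s_jv$ with $v\in\br^r$ and $s_j\downarrow0$. Then $(\Delta,x)$ is admissible. The case $v=0$ is allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given $c\in L^2(\nu)$, choose $h_j\in\cH(\Delta_j)$ with $Rh_j=e^{-\tau\cdot x_j}c$. Then $\|h_j\|\leq\|c\|/\sqrt A$. Let $h$ be the weak limit of a subsequence. It lies in $\cH(\bigcup_{j\geq l}\Delta_j)$ for every $l$, hence in $\cH(\Delta)$. Since $R$ is bounded into $L^2(Z_M,\nu)$, we get $Rh=e^{-\tau\cdot x}c$ on every $Z_M$. Thus $R_xh=c$.

(ii) Let $h\in\cH(\Delta)$. Then $E(\Delta_j)h\to h$ in norm, so for every $M$,
$$\|R_xh\|_{L^2(Z_M,\nu)}=\lim_j\|R_{x_j}E(\Delta_j)h\|_{L^2(Z_M,\nu)}\leq\sqrt B\,\|h\|.$$
Letting $M\to\infty$ gives the upper bound in \eqref{eq3.3}. With (i), it follows that $R_x$ maps $\cH(\Delta)$ boundedly onto $L^2(\nu)$.

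The sets $\bigcap_{j\geq l}\Delta_j$ increase to $\Delta$. So it is enough to prove the lower bound for $h\in\cH(\bigcap_{j\geq l}\Delta_j)$, with $l$ fixed. For $j\geq l$ the point $x_j$ lies on the segment from $x$ to $x_l$. By \eqref{eq3.2},
$$|R_{x_j}h|^2\leq|R_xh|^2+|R_{x_l}h|^2\quad\mbox{on }Z.$$
The first term on the right is $\nu$-integrable by the upper bound just proved. The second is integrable because $h\in\cH(\Delta_l)$. By dominated convergence,
$$\|R_xh\|^2=\lim_j\|R_{x_j}h\|^2\geq A\|h\|^2.$$
\end{proof}

\section{Convex bodies and polytopes}

Different ways of approaching a point $x$ give different admissible pairs at $x$, and we now compare them. For $r=d$ the comparison rules out convex bodies which are not polytopes. For $r=1$ it gives an operator between functions on opposite facets.

\begin{definition}\label{def4.1}
For $D\subset\br^d$ and $v\in\br^d$ let
$$D^v=\{y\in\br^d:y+sv\in D\mbox{ for all sufficiently small }s>0\}.$$
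\end{definition}

The set $D^v$ is contained in the closure of $D$, and it is convex if $D$ is convex. If $D$ is a finite union of convex sets, then it meets each line in finitely many intervals, so
\begin{equation}\label{eq4.1}
1_{D-sv}\to1_{D^v}\mbox{ pointwise as }s\downarrow0.
\end{equation}

\begin{theorem}\label{th4.2}
A convex body $\Omega$ with a complex exponential basis is a polytope.
\end{theorem}

\begin{proof}
For $y\in\Omega$ let $C_y=\{s(z-y):s\geq0,\ z\in\Omega\}$. This is a convex cone with non-empty interior, and $\Omega^v=\{y\in\Omega:v\in C_y\}$. By a theorem of Klee \cite[Proposition 5.8]{Kle59}, a convex body for which all the cones $C_y$ are closed is a polytope.

Assume \eqref{eq2.1}, take $r=d$, and suppose that $v\in\overline{C_x}\setminus C_x$ for some $x\in\Omega$. We may take $|v|<\frac1{16}$. By Theorem \ref{th3.4} and Fubini's theorem, there is $w$ in the interior of $C_x$, with $|w|<\frac1{16}$, such that
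$$x+sv+tw\in G\quad\mbox{for almost every }(s,t)\in(0,1)^2.$$
We approach $x$ in two ways. Each step below uses Theorem \ref{th3.5}(ii) along a sequence of parameters chosen in the relevant set of full measure.

First fix $s$ and let $t\downarrow0$. By \eqref{eq4.1}, the pair $(\Omega^w-x-sv,\,x+sv)$ is admissible for almost every $s$. Now let $s\downarrow0$. Since $\Omega^w$ is convex,
$$(D_0-x,x)\mbox{ is admissible, where }D_0=(\Omega^w)^v.$$

Next put $t=\delta s$, fix $\delta$ and let $s\downarrow0$. The pair $(\Omega^{v+\delta w}-x,x)$ is admissible for almost every $\delta\in(0,1)$. For $y\in\Omega$ the set $\{\delta:v+\delta w\in C_y\}$ is an interval, so the indicator functions of $\Omega^{v+\delta w}$ converge pointwise as $\delta\downarrow0$. Hence
$$(D_1-x,x)\mbox{ is admissible, where }D_1=\{y\in\Omega:v+\delta w\in C_y\mbox{ for all small }\delta>0\}.$$

We claim that $D_0\subset D_1$. If $y\in D_0$, then $y\in\Omega$ and $y+sv\in\Omega^w$ for some $s>0$. So $y+s(v+\delta w)\in\Omega$ for all small $\delta>0$, which proves the claim.

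Since $v\in\overline{C_x}$ and $w$ is interior to $C_x$, we have $v+\delta w\in C_x$ for all $\delta>0$. Thus $x\in D_1$. On the other hand $x+sv\notin\Omega$ for all $s>0$, so $x\notin D_0$. This contradicts Lemma \ref{lem3.3}.
\end{proof}

\begin{theorem}\label{th4.3}
Let $d\geq2$, and let $\Omega$ be a finite union of $d$-dimensional convex polytopes which has a complex exponential basis. Then, for every unit vector $v$, the parts of $\partial\Omega$ with outer normals $v$ and $-v$ have the same $(d-1)$-dimensional volume.
\end{theorem}

\begin{proof}
Rotate so that $v=(1,0,\dots,0)$, then arrange \eqref{eq2.1}, and take $r=1$. For $t\in\br$ let
$$F_t^\pm=\{u\in\br^{d-1}:(t,u)\in\Omega^{\pm v}\setminus\Omega^{\mp v}\}.$$
Up to a null set, this is the part of $\partial\Omega$ in the hyperplane $y_1=t$ with outer normal $\mp v$. It is null unless $t\in\cT$, where $\cT\subset(-\frac18,\frac18)$ is the finite set of levels containing a facet of one of the polytopes. We have to show that $\sum_{t\in\cT}|F_t^+|=\sum_{t\in\cT}|F_t^-|$.

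Let $\Gamma$ be the set of $\theta\in\br$ for which there is a non-zero $\psi\in L^2(X)$ with $\psi\circ\sigma_v=e^{2\pi i\theta}\psi$. The functions $\psi\circ\sigma_n$, $n\in\bz^d$, satisfy the same equation. Their supports are $\sigma_v$-invariant, and by ergodicity they cover almost all of $X$. Dividing these functions by their moduli and patching them together gives a solution $\psi_\theta$ with $|\psi_\theta|=1$. In particular $\Gamma$ is a group. So it suffices to prove that, for each $x\in\cT$,
\begin{equation}\label{eq4.2}
\sum_{t\in\cT_x}|F_t^+|=\sum_{t\in\cT_x}|F_t^-|,\quad\mbox{where }\cT_x=\cT\cap(x+\Gamma).
\end{equation}

{\it Step 1. The boundary operator.} Put
$$\mathcal C=\cH\big((\Omega^v\cap\Omega^{-v})-x\big),\qquad\cL^\pm=\cH\big((\Omega^{\pm v}\setminus\Omega^{\mp v})-x\big).$$
By Theorem \ref{th3.4}, Theorem \ref{th3.5}(ii) and \eqref{eq4.1}, both pairs $(\Omega^{\pm v}-x,x)$ are admissible. So $R_x$ is an isomorphism onto $L^2(\nu)$ from $\mathcal C\oplus\cL^+$, and also from $\mathcal C\oplus\cL^-$. For $h\in\cL^+$ there are therefore unique $f\in\mathcal C$ and $Th\in\cL^-$ with
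$$R(h-f-Th)=0.$$
The operator $T$ is bounded. It is injective, because $R$ is injective on $\mathcal C\oplus\cL^+$. Its polar part $W:\cL^+\to\cL^-$ is thus an isometry.

Consider two families of operators on $\cH$. The first consists of the multiplications by $1_O$, with $O\subset X$ invariant under $\sigma_v$. The second consists of the unitaries
$$(V_kh)(\omega,u)=e^{-2\pi ik\cdot u}h(\sigma_{(0,k)}\omega,u),\quad(k\in\bz^{d-1}).$$
All these operators commute with $E$. They preserve the kernel of $R$, since
$$R(1_Oh)=1_ORh,\qquad(RV_kh)(\omega,l,\tau)=(Rh)(\sigma_{(0,k)}\omega,l-k,\tau),$$
and the last change of variables preserves $\nu$. Hence $T$ intertwines their restrictions to $\cL^+$ and $\cL^-$. Both families are closed under adjoints, so $W$ intertwines them too.

{\it Step 2. A pointwise identity.} A Borel set whose sections by the hyperplanes $\theta_1=\mathrm{const}$ are Lebesgue null has $E$-measure zero, by Fubini's theorem. Also $E(\{\theta_1\}\times I^{d-1})=0$ unless $\theta_1\in\Gamma$. Therefore
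$$\cL^\pm=\bigoplus_{t\in\cT_x}\cH(\{t-x\}\times F_t^\pm).$$
For $g\in\cL^\pm$ let $g^t$ be its components in this sum, and set
$$g[\omega]=\big(g^t(\omega,\cdot)\big)_{t\in\cT_x}\in\bigoplus_{t\in\cT_x}L^2(F_t^\pm).$$
Composition with $\sigma_v$ multiplies each $g^t$ by a constant of modulus one. So $\|g[\omega]\|$ is a $\sigma_v$-invariant function, and $\int_O\|g[\omega]\|^2\,d\mu=\|1_Og\|^2$ for every $\sigma_v$-invariant set $O$. Since $W$ is an isometry which commutes with all the $1_O$, we get, for each $h\in\cL^+$,
\begin{equation}\label{eq4.3}
\|(Wh)[\omega]\|=\|h[\omega]\|\quad\mbox{for almost every }\omega.
\end{equation}

{\it Step 3. Comparison of volumes.} For $t\in\cT_x$ let $h_t(\omega,u)=\psi_{t-x}(\omega)1_{F_t^+}(u)$ and $g_t=Wh_t$. Then $\|g_t\|^2=|F_t^+|$. Up to a constant of modulus one, $(V_kh_t)[\omega]$ is the function $e^{-2\pi ik\cdot u}$ in the summand $L^2(F_t^+)$. So these vectors, indexed by $(k,t)$, satisfy Bessel's inequality with constant $1$. By \eqref{eq4.3} and polarization, the vectors $(V_kg_t)[\omega]$ have the same Gram matrix for almost every $\omega$, so they satisfy it too. Apply it to the vector $1_{F_s^-}$ in the summand $L^2(F_s^-)$, $s\in\cT_x$:
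$$\sum_{t\in\cT_x}\sum_{k\in\bz^{d-1}}\big|\widetilde{g_t^s}(\sigma_{(0,k)}\omega,-k)\big|^2\leq|F_s^-|.$$
Integrate over $X$. By the invariance of $\mu$ and Parseval's identity, the left side becomes $\sum_t\|g_t^s\|^2$. Summing over $s$, we obtain
$$\sum_{t\in\cT_x}|F_t^+|=\sum_{t\in\cT_x}\|g_t\|^2\leq\sum_{s\in\cT_x}|F_s^-|.$$
Exchanging $\cL^+$ and $\cL^-$ gives the opposite inequality, and \eqref{eq4.2} follows.
\end{proof}

\begin{theorem}\label{th4.4}
Let $\Omega\subset\br^d$ be a convex body. If $L^2(\Omega)$ has an unconditional basis $\{e^{2\pi i\lambda\cdot y}:\lambda\in\Lambda\}$ with $\Lambda\subset\bc^d$, then $\Omega$ is a centrally symmetric polytope.
\end{theorem}

\begin{proof}
We may assume $d\geq2$. By Theorem \ref{th4.2}, $\Omega$ is a polytope. By Theorem \ref{th4.3}, $\Omega$ and $-\Omega$ have the same outer facet normals, and corresponding facets have equal volumes. By Minkowski's uniqueness theorem \cite[Theorem 8.1.1]{Sch14}, two such polytopes are translates of each other.
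\end{proof}

\begin{corollary}\label{cor4.5}
Let $d\geq2$ and let $\Omega\subset\br^d$ be a ball or a simplex. Then $L^2(\Omega)$ has no unconditional basis of complex exponentials, and $PW_\Omega$ has no Riesz basis of normalized reproducing kernels.
\end{corollary}

\begin{proof}
A ball is not a polytope, and a simplex is not centrally symmetric. The Fourier transform is a unitary map from $L^2(\Omega)$ onto $PW_\Omega$, and it sends $e^{-2\pi i\bar z\cdot y}$ to the reproducing kernel at $z\in\bc^d$.
\end{proof}

\begin{remark}\label{rem4.6}
For real bases, \cite[Theorem 1.1]{CZ26} also shows that the facets are centrally symmetric. That proof uses a compactness property of a norm-closed algebra containing the projections involved. We have no analogue of this property when the $\tau_j$ are unbounded. So we do not know, for instance, whether the octahedron has a complex exponential basis.
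\end{remark}

\section{The plane and the line}

In the plane the facets are segments, and the necessary condition of Theorem \ref{th4.4} is also sufficient.

\begin{theorem}\label{th5.1}
For a convex body $\Omega\subset\br^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $L^2(\Omega)$ has an unconditional basis of exponentials with frequencies in $\bc^2$.
\item[(ii)] $L^2(\Omega)$ has a Riesz basis of exponentials with frequencies in $\br^2$.
\item[(iii)] $\Omega$ is a centrally symmetric polygon.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{th4.4}. Debernardi and Lev \cite{DL22} proved that a centrally symmetric convex polytope, all of whose faces are centrally symmetric, has a Riesz basis of exponentials with real frequencies. So (iii) implies (ii).
\end{proof}

\begin{corollary}\label{cor5.2}
A polygon, convex or not, which has a complex exponential basis can be cut into finitely many polygons and reassembled into a square by translations.
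\end{corollary}

\begin{proof}
By the theorem of Hadwiger and Glur \cite{HG51}, such a dissection exists if and only if, for every unit vector $v$, the edges with outer normals $v$ and $-v$ have the same total length. This holds by Theorem \ref{th4.3}.
\end{proof}

Our last result gives sets on the line for which complex frequencies do not help. For real frequencies the first example is in \cite{KNO23}, and a related condition on the boundary is in \cite[Section 4]{CZ26}.

\begin{theorem}\label{th5.3}
If a compact set $\Omega\subset\br^d$ of positive measure has a complex exponential basis, then $|\partial\Omega|=0$. In particular, a Cantor set of positive measure in $\br$ has no unconditional basis of complex exponentials.
\end{theorem}

\begin{proof}
Assume \eqref{eq2.1} and take $r=d$. If $|\partial\Omega|>0$, Theorem \ref{th3.4} gives a point $x\in\partial\Omega\cap G$. The complement of $\Omega$ is open, so there are also points $x_j\in G\setminus\Omega$ with $x_j\to x$. Since $\Omega$ is closed, the set $\Delta'=\limsup(\Omega-x_j)$ is contained in $\Omega-x$. By Theorem \ref{th3.5}(i), $R_x\cH(\Delta')\supset L^2(\nu)$. But $0\in\Omega-x$ and $0\notin\Delta'$, which contradicts Lemma \ref{lem3.3}.
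\end{proof}

\end{document}
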